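\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\w}[1]{\mathsf{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Asc}{Asc}

\tikzset{lab/.style={fill=white,inner sep=.8pt,font=\scriptsize},
         glab/.style={inner sep=2.5pt,font=\tiny}}
\newcommand{\side}[3]{\draw (#1) -- node[lab]{$#3$} (#2);}
\newcommand{\cutline}[2]{\draw[dashed] (#1) -- node[lab]{$2$} (#2);}
\newcommand{\gash}[4]{\draw[very thick] (#1) --
   node[left,glab]{$#3$} node[right,glab]{$#4$} (#2);}
\newcommand{\fillG}{\fill[green!45] (0,1)--(-1,0)--(0,-1)--(1,0)--cycle;}
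\newcommand{\fillP}{\fill[violet!35] (-2,1)--(0,1)--(-1,0)--cycle;}
\newcommand{\fillY}{\fill[yellow!70] (2,1)--(0,1)--(1,0)--cycle;}
\newcommand{\leftear}{\side{-2,1}{0,1}{0}\side{-2,1}{-1,0}{1}
   \side{-1,0}{0,-1}{0}\cutline{-1,0}{0,1}}
\newcommand{\rightear}{\side{2,1}{0,1}{1}\side{2,1}{1,0}{0}
   \side{1,0}{0,-1}{1}\cutline{1,0}{0,1}}

\begin{document}
\pagestyle{plain}

\title[The modified Knutson-Vakil rule]{Equivariant $K$-theory of Grassmannians:\\
a short proof of the modified Knutson-Vakil rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O.~Pechenik--A.~Yong corrected and proved the \emph{puzzle} rule that A.~Knutson--R.~Vakil
had proposed for equivariant $K$-theory of Grassmannians. We deduce their theorem directly
from the Chevalley formula, by sliding a path from one side of the puzzle to the other. This
takes two local identities, both checked in full by hand.
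\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

O.~Pechenik--A.~Yong \cite{PeYoII} proved that the Schubert structure coefficients of the
torus-equivariant $K$-theory of a Grassmannian are weighted counts of \emph{modified
KV-puzzles}. This settled, in corrected form, a conjecture of A.~Knutson--R.~Vakil
\cite[\S5]{CoVa} that extends the cohomological rule of A.~Knutson--T.~Tao \cite{KnTa}. Their
proof is a bijection with genomic tableaux, so it rests on the long jeu de taquin argument of
\cite{PeYoI}. The purpose of this paper is to give a short proof that stays with the puzzles.

\subsection{The modified puzzle rule}
Let $X={\rm Gr}_k(\CC^n)$, and let ${\sf T}\subset{\sf B}\subset{\sf GL}_n$ be the groups of
diagonal and of lower triangular matrices. A {\bf string} is a sequence
$\lambda=\lambda_1\cdots\lambda_n$ of $k$ ones and $n-k$ zeros. Its {\bf Schubert variety}
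$X_\lambda$ is the closure of the ${\sf B}$-orbit of ${\rm span}\{e_{n+1-p}:\lambda_p=1\}$.
Write $K_{\sf T}({\rm pt})=\mathbb{Z}[t_1^{\pm1},\ldots,t_n^{\pm1}]$, where $t_i$ is the class
of the ${\sf T}$-module spanned by the $i$th coordinate function on $\CC^n$. The classes
$\OO_\lambda:=[\OO_{X_\lambda}]$ are a basis of $K_{\sf T}(X)$ over this ring, so we may expand
\[\OO_\lambda\cdot\OO_\mu=\sum_\nu K_{\lambda,\mu}^\nu\,\OO_\nu.\]
For instance, $\OO_{0^{n-k}1^k}=1$, and $K_{10,10}^{10}=1-\frac{t_1}{t_2}$ on $\mathbb{P}^1$.

Let $\Delta_{\lambda,\mu,\nu}$ be an upward-pointing equilateral triangle of side $n$ whose
left, right and bottom sides are labeled by $\lambda$, $\mu$ and $\nu$, each read from left to
right. We tile it, matching labels along shared edges, with these six {\bf pieces}:
\[
\begin{tikzpicture}[x=.6cm,y=1.04cm]
\begin{scope}[shift={(0,-.5)}]
 \fill[black!75] (0,0)--(2,0)--(1,1)--cycle;
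 \side{0,0}{2,0}{1}\side{2,0}{1,1}{1}\side{1,1}{0,0}{1}
\end{scope}
\begin{scope}[shift={(3.5,-.5)}]
 \side{0,0}{2,0}{0}\side{2,0}{1,1}{0}\side{1,1}{0,0}{0}
\end{scope}
\begin{scope}[shift={(7,-.5)}]
 \fill[black!25] (0,0)--(2,0)--(3,1)--(1,1)--cycle;
 \side{0,0}{2,0}{1}\side{2,0}{3,1}{0}\side{3,1}{1,1}{1}\side{1,1}{0,0}{0}
\end{scope}
\begin{scope}[shift={(12.5,0)}]
 \fillG
 \side{-1,0}{0,1}{0}\side{0,1}{1,0}{1}\side{-1,0}{0,-1}{1}\side{0,-1}{1,0}{0}
\end{scope}
\begin{scope}[shift={(16.5,0)}]
 \fill[yellow!70] (-1,1)--(1,1)--(0,0)--cycle;
 \side{-1,1}{1,1}{1}\side{-1,1}{0,0}{1}\gash{1,1}{0,0}{1}{0}\gash{0,0}{-1,-1}{0}{1}
\end{scope}
\begin{scope}[shift={(20.5,0)}]
 \fill[violet!35] (-1,1)--(1,1)--(0,0)--cycle;
 \side{-1,1}{1,1}{0}\side{1,1}{0,0}{0}\gash{-1,1}{0,0}{1}{0}\gash{0,0}{1,-1}{0}{1}
\end{scope}
\end{tikzpicture}
\]
We call them black, white, grey, green, yellow and purple. Only the first three can be rotated.
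The green one is the {\bf equivariant piece}, and the last two are the {\bf KV-pieces}. A thick
edge is a {\bf gash}: it prescribes one label for the piece on each side of it, and it cannot
coincide with another gash. The tiling is a {\bf modified KV-puzzle} if every yellow piece has a
green piece attached on its left, and every purple piece has attached on its right either a
green piece, or a grey piece above a black one as in (C.4) below. In other words, the KV-pieces
occur only inside four {\bf combination pieces}:
\[
\begin{tikzpicture}[x=.6cm,y=1.04cm]
\begin{scope}
 \fillG\fillP\leftear\side{0,1}{1,0}{1}\side{0,-1}{1,0}{0}
 \node at (0,-1.4) {(C.1)};
\end{scope}
\begin{scope}[shift={(4.5,0)}]
 \fillG\fillY\rightear\side{-1,0}{0,1}{0}\side{-1,0}{0,-1}{1}
 \node at (0,-1.4) {(C.2)};
\end{scope}
\begin{scope}[shift={(10.5,0)}]
 \fillG\fillP\fillY\leftear\rightear
 \node at (0,-1.4) {(C.3)};
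\end{scope}
\begin{scope}[shift={(16.5,0)}]
 \fillP
 \fill[black!25] (-1,0)--(0,1)--(2,1)--(1,0)--cycle;
 \fill[black!75] (-1,0)--(1,0)--(0,-1)--cycle;
 \leftear\rightear
 \node at (0,-1.4) {(C.4)};
\end{scope}
\end{tikzpicture}
\]
We have drawn the labels that the neighboring pieces must match; the dashed edges are for use in
Section~\ref{sec:letters}. A gash in the direction $\backslash$ lies on the left side of its
combination piece, and a gash in the direction $/$ lies on the right side, so two gashes never
compete for an edge. Hence a modified KV-puzzle is the same thing as a tiling, with matching
labels, by the first four pieces and (C.1)--(C.4).

Suppose the rays $\searrow$ and $\swarrow$ from the center of a green piece meet the bottom side
in its $i$th and $j$th unit segments from the right, respectively. Give that piece the factor
$1-\frac{t_i}{t_j}$, and give every KV-piece the factor $-1$. The {\bf weight} $\wt(P)$ of a
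puzzle $P$ is the product of these factors.

\begin{theorem}[{\cite[Theorem~1.2]{PeYoII}}]\label{thm:main}
For all strings $\lambda,\mu,\nu$, the total weight of the modified KV-puzzles of
$\Delta_{\lambda,\mu,\nu}$ is $K_{\lambda,\mu}^\nu$.
\end{theorem}

\subsection{The method and earlier work}
Puzzles define a bilinear product $\star$ on $K_{\sf T}(X)$. We show that $1\star g=g$ and
$(Lf)\star g=f\star(Lg)$, where $L$ is the class of $\OO_X(-1)$. This suffices, because $L$
generates the ring once scalars are extended to a field.

Three comments on sources are in order. First, this way of recognizing a product is due to
A.~Buch--A.~Kresch--H.~Tamvakis \cite{BuKrTa}; with K.~Purbhoo \cite{BKPT} they applied it to
puzzles, using Pieri classes as generators. That the divisor suffices equivariantly goes back to
A.~Molev--B.~Sagan \cite{MoSa} and to \cite{KnTa}; for $K$-theory see \cite{PeYoI,BCMP}. The
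idea of moving doubly labeled edges across a puzzle also comes from \cite{KnTa}.

Second, the closest earlier work is that of M.~Wheeler--P.~Zinn-Justin \cite{WhZi}, which builds
on \cite{Zi}. They prove a gash-free puzzle rule for the same coefficients. Their proof realizes
double Grothendieck polynomials and their duals as partition functions, derives a master identity
from the Yang--Baxter equation, and specializes it. Generalizations were proved by
A.~Knutson--P.~Zinn-Justin \cite{KnZi}, using limits of $R$-matrices of minuscule
representations, and by N.~Fan--P.~Guo--R.~Xiong \cite{FaGuXi}, using a second set of equivariant
parameters, two divided difference recurrences and two Yang--Baxter equations. Up to conventions,
our operator $R$ is the eleven-vertex model of \cite{WhZi}, and Lemma~\ref{lem:braid} is a
degenerate Yang--Baxter equation for it.

Third, we add two things to these ideas. One is that summing the gashed pieces locally produces
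$R$; in \cite{WhZi} the two rules are described as not obviously the same. The other is a weighted
path whose two extreme positions give the Chevalley formulas for $\lambda$ and for $\mu$. With it,
we need no tableaux, Grothendieck polynomials, divided differences or quantum groups, and the
case checking fits in two small tables.

Section~\ref{sec:letters} removes the gashes. Section~\ref{sec:proof} proves
Theorem~\ref{thm:main}.

\section{A three-letter form of the puzzle rule}\label{sec:letters}

From now on we number the bottom segments from the \emph{left}, and set $u_p:=t_{n+1-p}$. The
slanted lattice lines cut $\Delta_{\lambda,\mu,\nu}$ into {\bf cells}: $\binom n2$ vertical
rhombi, called {\bf diamonds}, and $n$ {\bf bottom triangles}.

A unit edge $/$ has {\bf parameter} $x=u_q$ if the ray $\searrow$ from its midpoint meets segment
$q$. A unit edge $\backslash$ has parameter $y=u_p^{-1}$ if the ray $\swarrow$ from its midpoint
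meets segment $p$. Opposite sides of a diamond have equal parameters, and a green piece placed on
the diamond has factor $1-z$, where $z:=xy$. In the $p$th bottom triangle, $x=u_p$ and $xy=1$.

Define linear operators $R,F,G$ on the span of the two-letter words in $\w a,\w b,\w c$ by the
table below. Only $R$ is needed in this section. Each operator sends a word to a combination of
its rearrangements.
\begin{equation}\label{eq:ops}
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c|c|c|c|c}
 &\w{aa}&\w{ab}&\w{ba}&\w{ac}&\w{ca}&\w{bc}&\w{cb}&\w{bb},\w{cc}\\ \hline
R&(1-z)\,\w{aa}&z\,\w{ab}+\w{ba}&\w{ab}+\w{ba}&\w{ac}+\w{ca}&\w{ac}+z\,\w{ca}&\w{cb}&-z\,\w{cb}&0\\
F&x\,\w{aa}&-x\,\w{ab}&\w{ab}+\w{ba}&-\w{ac}&\w{ac}+x\,\w{ca}&\w{cb}&-x\,\w{cb}&0\\
G&y\,\w{aa}&y\,\w{ab}+\w{ba}&-\w{ba}&\w{ac}+\w{ca}&-y\,\w{ca}&\w{cb}&-y\,\w{cb}&0
\end{array}
\end{equation}

A {\bf state} puts one of the letters $\w a,\w b,\w c$ on each slanted unit edge, so that
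\begin{enumerate}
\item[(S.1)] the left side spells $\lambda$, with $\w a$ for $0$ and $\w b$ for $1$;
\item[(S.2)] the right side spells $\mu$, with $\w c$ for $0$ and $\w a$ for $1$.
\end{enumerate}
Reading from left to right, each cell has an {\bf upper word}, and each diamond also has a
{\bf lower word}. We write $v\to v'$ for upper word $v$ and lower word $v'$. The weight of a state
is the product of the weights of its cells, which are as follows.
\begin{enumerate}
\item[(W.1)] A diamond $v\to v'$ has weight the coefficient of $v'$ in $R(v)$.
\item[(W.2)] The $p$th bottom triangle has weight $1$ if $\nu_p=1$ and its word is $\w{ab}$ or
$\w{ba}$, or if $\nu_p=0$ and its word is $\w{ac}$ or $\w{ca}$. Otherwise it has weight $0$.
\end{enumerate}
Let $Z_{\lambda,\mu}^\nu$ be the total weight of all states.

\begin{proposition}\label{prop:letters}
The total weight of the modified KV-puzzles of $\Delta_{\lambda,\mu,\nu}$ is $Z_{\lambda,\mu}^\nu$.
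\end{proposition}
\begin{proof}
Cut each combination piece along its dashed edges, and cut each remaining grey rhombus along its
short diagonal. Label the cuts $2$. This leaves two kinds of tiles. There are unit triangles of
weight $1$, pointing up or down, whose labels in the directions $(/,\backslash,-)$ are
\[(0,0,0),\quad(2,1,0),\quad(1,1,1),\quad(0,2,1)\quad\text{or}\quad(1,0,2).\]
There are also five {\bf special diamonds}, regarded as distinct tiles, each carrying the weight
of the piece it came from:
\[
\begin{array}{c|ccccc}
\text{piece}&\text{green}&\text{(C.1)}&\text{(C.2)}&\text{(C.3)}&\text{(C.4)}\\ \hline
\text{labels}&01\to10&21\to00&02\to11&22\to01&22\to01\\
\text{weight}&1-z&z-1&z-1&1-z&-1
\end{array}
\]
The cutting is reversible. Indeed, take any tiling of $\Delta_{\lambda,\mu,\nu}$ by these tiles.
Every $2$ is interior, a triangle has at most one $2$, and a special diamond has $2$'s only on its
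upper sides. So each $2$ either joins two triangles, which form a grey rhombus, or joins a special
diamond to the triangle that was cut from it. Thus cutting is a weight-preserving bijection.

Now rename the labels $0,1,2$ as $\w a,\w b,\w c$ on edges $/$, and as $\w c,\w a,\w b$ on edges
$\backslash$. This gives (S.1) and (S.2). The slanted sides of a triangle carry $\w a,\w c$ in
either order if its horizontal label is $0$, and $\w a,\w b$ in either order if that label is $1$.
This gives (W.2).

Once the letters are fixed, the cells are tiled independently. A diamond $v\to v'$ can be tiled by
two triangles, in one way, exactly when $v,v'\in\{\w{ac},\w{ca}\}$, or $v,v'\in\{\w{ab},\w{ba}\}$,
or it is $\w{bc}\to\w{cb}$. The special diamonds add $1-z$ to the weight of $\w{aa}\to\w{aa}$, add
$z-1$ to those of $\w{ca}\to\w{ca}$ and $\w{ab}\to\w{ab}$, and add $(1-z)-1$ to that of
$\w{cb}\to\w{cb}$. The totals are the entries of $R$.
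\end{proof}

\begin{example}
Take $\lambda=01001$, $\mu=00101$ and $\nu=10010$. The four modified KV-puzzles drawn in
\cite[\S1.1]{PeYoII} all give the same state. Just two of its cells have weight other than $1$,
namely a diamond $\w{ca}\to\w{ca}$ and a diamond $\w{cb}\to\w{cb}$, and each can be tiled in two
ways. Hence $Z_{\lambda,\mu}^\nu=\frac{t_3}{t_4}\cdot\bigl(-\frac{t_2}{t_3}\bigr)=-\frac{t_2}{t_4}$.\qed
\end{example}

\section{Proof of Theorem~\ref{thm:main}: sliding a seam across the puzzle}\label{sec:proof}

\subsection{Description of the argument}
Let $\Asc(\lambda):=\{p:\lambda_p\lambda_{p+1}=01\}$. Occurrences of $01$ cannot overlap, so for
$S\subseteq\Asc(\lambda)$ we may define $\lambda^S$ by changing those indexed by $S$ into $10$. Put
\[L:=[\OO_X(-1)]\qquad\text{and}\qquad d_\lambda:=\prod_{p:\,\lambda_p=1}u_p^{-1},\]
where $\OO_X(-1)$ is the determinant of the tautological subbundle. The following formula is known
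\cite{LePo,BCMP}. We recall the standard geometric argument, which also confirms the conventions.

\begin{lemma}[Chevalley formula]\label{lem:chevalley}
$\displaystyle L\cdot\OO_\lambda=d_\lambda\sum_{S\subseteq\Asc(\lambda)}(-1)^{|S|}\,\OO_{\lambda^S}$.
\end{lemma}
\begin{proof}
We use two classical facts \cite{Mu}, \cite[Chapter~1]{Se}: the Pl\"ucker coordinate indexed by
$\lambda$ cuts out of $X_\lambda$ the reduced union $Y$ of the divisors $X_{\lambda^{\{p\}}}$,
$p\in\Asc(\lambda)$; and scheme-theoretic intersections of reduced unions of Schubert varieties are
reduced. The coordinate in question has character $d_\lambda^{-1}$, so the first fact gives
$d_\lambda^{-1}L\cdot\OO_\lambda=\OO_\lambda-[\OO_Y]$. By the second, $[\OO_Y]$ is computed by
inclusion-exclusion. The divisors indexed by a nonempty set $S$ intersect in $X_{\lambda^S}$, and
the formula follows.
\end{proof}

Let $A$ be the algebra obtained from $K_{\sf T}(X)$ by extending scalars to
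$\mathbb{Q}(t_1,\ldots,t_n)$. It has dimension $N=\binom nk$. Define a bilinear product on $A$ by
\[\OO_\lambda\star\OO_\mu:=\sum_\nu Z_{\lambda,\mu}^\nu\,\OO_\nu.\]
In Sections~\ref{sec:unit}--\ref{sec:braid} we establish the following, for all $f,g\in A$.

\begin{proposition}\label{prop:unit}
$1\star g=g$.
\end{proposition}

\begin{proposition}\label{prop:slide}
$(Lf)\star g=f\star(Lg)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two propositions give $L^m\star g=1\star(L^mg)=L^mg$ for all $m\geq0$. By
Lemma~\ref{lem:chevalley}, multiplication by $L$ is triangular in the lexicographically ordered
Schubert basis, with $N$ distinct diagonal entries $d_\lambda$. So the minimal polynomial of $L$
has degree $N$, and the powers of $L$ span $A$. Therefore $\star$ is the usual product, that is,
$Z_{\lambda,\mu}^\nu=K_{\lambda,\mu}^\nu$. Now apply Proposition~\ref{prop:letters}.
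\end{proof}

\subsection{Multiplication by $1$}\label{sec:unit}

\begin{proof}[Proof of Proposition~\ref{prop:unit}]
Let $\lambda=0^{n-k}1^k$. We show $Z_{\lambda,\mu}^\nu=\delta_{\mu,\nu}$ by induction on $n$,
removing one strip at a time as in \cite[\S3]{BKPT}. The case $n=0$ is trivial.

Consider a state of nonzero weight, and go down the strip of $n$ cells along the left side. Their
upper words begin with $\w b$ for the first $k$ cells and with $\w a$ afterwards. None of these
words is $\w{bb}$. None is $\w{aa}$ either: that would force the next upper word to be $\w{aa}$,
and so on down to the bottom triangle, contradicting (W.2). These two exclusions determine the strip.
\begin{itemize}
\item If $\mu_1=0$, then $k<n$. There are $k$ diamonds $\w{bc}\to\w{cb}$, the remaining diamonds
are $\w{ac}\to\w{ca}$, and the bottom triangle reads $\w{ac}$.
\item If $\mu_1=1$, then $k>0$. The first $k-1$ diamonds are $\w{ba}\to\w{ab}$. If $k=n$, the
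bottom triangle reads $\w{ba}$. Otherwise the next diamond is $\w{ba}\to\w{ba}$, the remaining
diamonds are $\w{ab}\to\w{ba}$, and the bottom triangle reads $\w{ab}$.
\end{itemize}
In each case the strip has weight $\delta_{\mu_1,\nu_1}$. What remains is a triangle of side $n-1$
whose left side spells the weakly increasing rearrangement of $\mu_2\cdots\mu_n$, so the induction
hypothesis applies.
\end{proof}

\subsection{Seams}
A {\bf seam} $\sigma$ is a lattice path from the apex of $\Delta_{\lambda,\mu,\nu}$ to the bottom
side, made of $n$ steps $\swarrow$ or $\searrow$. A {\bf $\sigma$-state} is defined like a state,
with two changes. Each edge of $\sigma$ has two letters, one on either side. Each vertex of
$\sigma$ has a letter too, and the letter at both ends of $\sigma$ is $\w a$. Where $\sigma$ runs
along the boundary, (S.1) and (S.2) refer to the outer letters.

Cells are weighted as before, each reading the letters on its own side of $\sigma$. An edge of
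$\sigma$ has an upper word $\alpha\beta$ and a lower word $\gamma\delta$, read as follows:
\[
\begin{tikzpicture}[x=.7cm,y=1.2cm]
\draw[very thick] (0,0) node[below left]{$\gamma$} -- node[above left]{$\alpha$}
   node[below right]{$\delta$} (1,1) node[above right]{$\beta$};
\fill (0,0) circle (2pt); \fill (1,1) circle (2pt);
\draw[very thick] (6,1) node[above left]{$\alpha$} -- node[above right]{$\beta$}
   node[below left]{$\gamma$} (7,0) node[below right]{$\delta$};
\fill (6,1) circle (2pt); \fill (7,0) circle (2pt);
\end{tikzpicture}
\]
\begin{enumerate}
\item[(W.3)] An edge $/$ of $\sigma$ has weight the coefficient of $\gamma\delta$ in
$F(\alpha\beta)$. An edge $\backslash$ has weight the coefficient of $\gamma\delta$ in
$G(\alpha\beta)$. Here $x$, respectively $y$, is the parameter of the edge.
\end{enumerate}
The weight of a $\sigma$-state is the product of the weights of the cells and of the edges of
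$\sigma$. Let $Z(\sigma)$ be the total weight of all $\sigma$-states.

\begin{claim}\label{claim:ends}
The seams along the left and right sides satisfy
\[Z(\swarrow^n)=u_1\cdots u_n\,d_\lambda\sum_{S\subseteq\Asc(\lambda)}(-1)^{|S|}Z_{\lambda^S,\mu}^\nu,
\qquad
Z(\searrow^n)=d_\mu\sum_{S\subseteq\Asc(\mu)}(-1)^{|S|}Z_{\lambda,\mu^S}^\nu.\]
\end{claim}
\begin{proof}
Go down the left seam in a $\sigma$-state of nonzero weight. We start with $\w a$, and the outer
letters are $\w a$ or $\w b$, so no $\w c$ appears on the seam. Each edge is thus one of
\[\w{aa}\to\w{aa},\qquad\w{ba}\to\w{ab},\qquad\w{ba}\to\w{ba},\qquad\w{ab}\to\w{ab},\]
of weights $x,1,1,-x$. In the first two, both endpoints have $\w a$ and the inner letter equals the
outer one. The last two occur together, just above and just below a vertex with letter $\w b$. They
turn an outer $\w b$ above an outer $\w a$ into an inner $\w a$ above an inner $\w b$. Since
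$\lambda$ is read upward, the letterings of the seam correspond to the subsets
$S\subseteq\Asc(\lambda)$, and the inner letters spell $\lambda^S$. Every outer $\w a$ contributes
its parameter, so the seam has weight
$(-1)^{|S|}\prod_{\lambda_p=0}u_p=(-1)^{|S|}u_1\cdots u_n\,d_\lambda$.

Likewise, each edge of the right seam is one of
\[\w{aa}\to\w{aa},\qquad\w{ac}\to\w{ca},\qquad\w{ac}\to\w{ac},\qquad\w{ca}\to\w{ca},\]
of weights $y,1,1,-y$. A vertex with letter $\w c$ exchanges an outer $\w c$ above it with an outer
$\w a$ below it. Since $\mu$ is read downward, the inner letters spell $\mu^S$ for an arbitrary
$S\subseteq\Asc(\mu)$, and the seam has weight $(-1)^{|S|}d_\mu$.
\end{proof}

\subsection{Moving a seam}
We let $R,F,G$ act on three-letter words, with subscripts showing the two positions acted on.

\begin{claim}\label{claim:triangle}
Suppose $\sigma'$ is obtained from $\sigma$ by changing a final $\swarrow$ into $\searrow$, across
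the $p$th bottom triangle. Then $Z(\sigma)=u_p\,Z(\sigma')$.
\end{claim}
\begin{proof}
Fix all letters except the one on the last edge of the seam that faces the triangle. Let $w$
consist of the fixed letters on the left side, top vertex and right side of the triangle. Put
$\epsilon=\w b$ if $\nu_p=1$ and $\epsilon=\w c$ if $\nu_p=0$. Sum the joint weight of the triangle
and the last edge over the free letter. For $\sigma$ we get the sum of the coefficients of
$\w{aa}\epsilon$ and $\w a\epsilon\w a$ in $F_{12}(w)$. For $\sigma'$ we get the sum of the
coefficients of $\w a\epsilon\w a$ and $\epsilon\w{aa}$ in $G_{23}(w)$. Both sums vanish unless $w$
is a rearrangement of $\w{aa}\epsilon$, in which case they are:
\[
\begin{array}{c|ccc|ccc}
w&\w{aab}&\w{aba}&\w{baa}&\w{aac}&\w{aca}&\w{caa}\\ \hline
\sigma&x&-x&1&x&-1&1\\
\sigma'&1&-1&y&1&-y&y
\end{array}
\]
As $xy=1$, the first row is $x=u_p$ times the second. All other weights are the same for the two
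seams.
\end{proof}

\begin{claim}\label{claim:diamond}
Suppose $\sigma'$ is obtained from $\sigma$ by changing consecutive steps $\swarrow\,\searrow$ into
$\searrow\,\swarrow$, across a diamond. Then $Z(\sigma)=Z(\sigma')$.
\end{claim}
\begin{proof}
Fix all letters except the three marked $*$ below.
\[
\begin{tikzpicture}[x=.75cm,y=1.3cm]
\foreach \s/\m/\nm in {0/-1/{\sigma},7/1/{\sigma'}}{
\begin{scope}[shift={(\s,0)}]
 \draw (0,1)--(-1,0)--(0,-1)--(1,0)--cycle;
 \draw[very thick] (0,1)--(\m,0)--(0,-1);
 \fill (0,1) circle (2pt); \fill (\m,0) circle (2pt); \fill (0,-1) circle (2pt);
 \node at (-1,.62) {$w_1$}; \node at (0,1.22) {$w_2$}; \node at (1,.62) {$w_3$};
 \node at (-1,-.62) {$w'_1$}; \node at (0,-1.25) {$w'_2$}; \node at (1,-.62) {$w'_3$};
 \node at (1.35*\m,0) {$*$}; \node at (.27*\m,.4) {$*$}; \node at (.27*\m,-.4) {$*$};
 \node at (-2.4,0) {$\nm:$};
\end{scope}}
\end{tikzpicture}
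\]
Sum the joint weight of the diamond and the two thick edges over the free letters. For $\sigma$,
the upper thick edge applies $F_{12}$ to $w=w_1w_2w_3$, then the diamond applies $R_{23}$, and then
the lower thick edge applies $G_{12}$. So the sum is the coefficient of $w'=w'_1w'_2w'_3$ in
$G_{12}R_{23}F_{12}(w)$. For $\sigma'$ it is the coefficient of $w'$ in $F_{23}R_{12}G_{23}(w)$.
These agree by Lemma~\ref{lem:braid} below, and all other weights are the same for the two seams.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slide}]
Start with the seam $\swarrow^n$. Change its last step into $\searrow$, and move that step ahead of
every $\swarrow$. After $n$ such rounds we reach $\searrow^n$, having crossed each bottom triangle
once. Claims~\ref{claim:triangle} and~\ref{claim:diamond} give
$Z(\swarrow^n)=u_1\cdots u_n\,Z(\searrow^n)$. By Claim~\ref{claim:ends} and
Lemma~\ref{lem:chevalley}, this says that $\OO_\nu$ has the same coefficient in
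$(L\OO_\lambda)\star\OO_\mu$ as in $\OO_\lambda\star(L\OO_\mu)$.
\end{proof}

\subsection{The diamond identity}\label{sec:braid}

\begin{lemma}\label{lem:braid}
If $z=xy$, then $G_{12}R_{23}F_{12}=F_{23}R_{12}G_{23}$.
\end{lemma}
\begin{proof}
Treat $x$ and $y$ as indeterminates. Consider the involution that reverses words and exchanges
$\w b\leftrightarrow\w c$ and $x\leftrightarrow y$. By \eqref{eq:ops}, conjugation by it fixes $R$
and exchanges $F$ with $G$, so it exchanges the two sides of the identity. It is therefore enough
to test one word $w$ from each orbit.

If $w$ has no $\w a$, then $F_{12}(w)$ is a multiple of $\w{cbb}$ or $\w{cbc}$. So
$R_{23}F_{12}(w)$ is a multiple of $\w{ccb}$, which $G_{12}$ kills. Thus the left side vanishes on
all such words, and by symmetry so does the right side.

The other $19$ words form $11$ orbits, listed below. In each row, the last entry is both $G_{12}$
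of the second entry and $F_{23}$ of the third.
{\footnotesize
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
w&R_{23}F_{12}(w)&R_{12}G_{23}(w)&\text{common value}\\ \hline
\w{aaa}&x(1-z)\,\w{aaa}&y(1-z)\,\w{aaa}&z(1-z)\,\w{aaa}\\
\w{aab}&xz\,\w{aab}+x\,\w{aba}&y(1-z)\,\w{aab}+z\,\w{aba}+\w{baa}&z^2\,\w{aab}+z\,\w{aba}+x\,\w{baa}\\
\w{aba}&-x\,\w{aab}-x\,\w{aba}&-z\,\w{aba}-\w{baa}&-z\,\w{aab}-z\,\w{aba}-x\,\w{baa}\\
\w{baa}&\w{aab}+\w{aba}+(1-z)\,\w{baa}&y\,\w{aba}+y\,\w{baa}&y\,\w{aab}+y\,\w{aba}+z\,\w{baa}\\
\w{abb},\w{bba}&0&0&0\\
\w{bab}&z\,\w{bab}+\w{bba}&y\,\w{abb}+y\,\w{bab}&-z\,\w{bab}\\
\w{abc}&-x\,\w{acb}&\w{acb}+\w{cab}&-x\,\w{acb}-x\,\w{cab}\\
\w{acb}&z\,\w{acb}&-y\,\w{acb}-y\,\w{cab}&z\,\w{acb}+z\,\w{cab}\\
\w{bac}&\w{acb}+\w{bac}+\w{bca}&\w{abc}+\w{bac}+\w{cba}&\w{acb}-\w{bac}+\w{cab}+\w{cba}\\
\w{cab}&-z\,\w{acb}+xz\,\w{cab}+x\,\w{cba}&y\,\w{acb}+yz\,\w{cab}-z\,\w{cba}&-z\,(\w{acb}+(1+z)\,\w{cab}+\w{cba})
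\end{array}
\]}%
This proves the lemma, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
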